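# Equilibrium measures of rational maps over a Banach ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a flat family of geometrically integral projective varieties, parametrized by a Berkovich space over an arbitrary Banach ring, and a family of dominant rational self-maps with constant and large topological degree. We construct the equilibrium measure of every fibre, archimedean or not, and prove that these measures vary continuously. This extends a theorem of Poineau on polarized endomorphisms of the projective line. We also prove that mixed Monge–Ampère measures vary continuously in flat projective families over any Banach ring, which answers a question of Pille-Schneider.

## 1. Introduction

A Berkovich space over a Banach ring may contain both archimedean and ultrametric points. A dynamical system over such a space is therefore a family of dynamical systems whose ground field varies. J. Poineau [Poi] proved that the equilibrium measures of a polarized endomorphism of the relative projective line form a continuous family, provided that the ring belongs to a class that he calls good. In this text we remove the assumptions on the ring, the dimension and the polarization, and we allow the maps to have points of indeterminacy.

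### 1.1. Statement of the results

Let $X\subset\mathbf P^N_K$ be a geometrically integral projective variety of dimension $n\ge1$ over a complete valued field $K$, and let $\varphi\colon X\dashrightarrow X$ be a dominant rational map. Its *topological degree* is $d=[K(X):\varphi^*K(X)]$. Denote by $p_1,p_2$ the projections of its graph and by $H$ the hyperplane class, and set
$$\deg_{n-1}(\varphi)=(p_1^*H\cdot p_2^*H^{n-1}),\qquad \lambda_{n-1}(\varphi)=\limsup_{k\to\infty}\deg_{n-1}(\varphi^k)^{1/k}.$$
One says that $\varphi$ has *large topological degree* if $\lambda_{n-1}(\varphi)<d$. This holds for polarized endomorphisms: if $\varphi^*L\simeq L^{\otimes c}$ with $L$ ample and $c\ge2$, then $d=c^n$ and $\lambda_{n-1}=c^{n-1}$.

Suppose that $K=\mathbf C$, that $X$ is smooth and that $\varphi$ has large topological degree. V. Guedj [Gue], after A. Russakovskii and B. Shiffman [RS], showed that the normalized pull-backs of a volume form converge to an invariant measure, the *equilibrium measure*; see also [DS]. Over ultrametric fields, an analogous measure was constructed by C. Favre and J. Rivera-Letelier on the line [FRL], and by A. Chambert-Loir for polarized endomorphisms [CL].

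The following notion allows us to treat all fields at once. For a form $\sigma$ of degree $m$ in $T_0,\dots,T_N$, set $\|\sigma\|=|\sigma|/\max_i|T_i|^m$. A probability measure $\nu$ on $X^{\rm an}$ is *$C$-regular* if
$$\sup_{X^{\rm an}}\log\|\sigma\|\le\int\log\|\sigma\|\,d\nu+Cm \tag{1.1}$$
for every $m\geq 1$ and every form $\sigma$ of degree $m$ that is nonzero on $X$. It is *regular* if it is $C$-regular for some $C$. A regular measure gives no mass to proper subvarieties, so it can be pulled back by $\varphi$.

Now let $Y$ be a Berkovich space over a Banach ring [Ber, §1.5], with a morphism of locally ringed spaces to a scheme $S$. For example, $S$ may be a parameter scheme over $\mathbf Z$, or $\operatorname{Spec}\mathcal O(Y)$. A closed subscheme $X\subset\mathbf P^N_S$ defines a closed subset $X_Y\subset\mathbf P^{N,\rm an}_Y$, whose fibre $X_y$ is the analytification of $X_{\mathcal H(y)}$. A family of measures $\mu_y$ on the fibres is *continuous* if $y\mapsto\int h\,d\mu_y$ is continuous for every continuous function $h$ on $X_Y$ with compact support.

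**Theorem A** (*infra* Theorem 6.3). *Let $Y$ be a Berkovich space over any Banach ring and $Y\to S$ a morphism to a scheme. Let $X\subset\mathbf P^N_S$ be closed, flat and finitely presented, with geometrically integral fibres of dimension $n\ge1$. Let $\varphi$ be an $S$-morphism to $X$, defined on an open subset of $X$ that meets every fibre. Assume that, for all $s\in S$, the map $\varphi_s$ is dominant of topological degree $d$ and $\lambda_{n-1}(\varphi_s)<d$.*

1. *For every $y\in Y$, there is a unique regular probability measure $\mu_{\varphi,y}$ on $X_y$ such that $\varphi^*\mu_{\varphi,y}=d\,\mu_{\varphi,y}$. It is the limit of $d^{-k}(\varphi^k)^*\nu$ for every regular $\nu$.*
2. *The family $(\mu_{\varphi,y})_{y\in Y}$ is continuous.*
3. *For every form $\sigma$ with coefficients in $\mathcal O(Y)$, the function $y\mapsto\int\log\|\sigma\|\,d\mu_{\varphi,y}\in[-\infty,+\infty[$ is continuous.*

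The measure $\mu_{\varphi,y}$ agrees with those recalled above (Proposition 6.4), and the theorem of [Poi] is a special case (Remark 6.6). The fibres may be singular, the maps may be inseparable, and their intermediate degrees may jump. To our knowledge, the existence of the measure is new in this generality even over a single ultrametric field. The last assertion gives the continuity of the sum of the Lyapunov exponents (Corollary 6.5). The theorem fails if $d$ is allowed to jump or if $\lambda_{n-1}=d$ is allowed (Remark 6.7).

The proof uses the following result, in which positivity is required only along the fibres.

**Theorem B** (*infra* Theorem 4.4). *Let $Y\to S$ be as above. Let $X\subset\mathbf P^N_S$ be closed, flat and finitely presented, with fibres of pure dimension $n$. Let $L_1,\dots,L_n$ be line bundles on $X$, with continuous metrics $\psi_1,\dots,\psi_n$ over $X_Y$ that are semipositive on every fibre. Then the family of measures*
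$$\big(dd^c\psi_{1,y}\wedge\dots\wedge dd^c\psi_{n,y}\big)_{y\in Y}$$
*is continuous.*

For polarized endomorphisms, this suffices to conclude. The fibres may then even be reducible or nonreduced.

**Corollary C.** *Let $X$ be as in Theorem B. Let $\varphi$ be an $S$-endomorphism of $X$ with an isomorphism $\varphi^*L\simeq L^{\otimes c}$, where $L$ is relatively ample and $c\ge2$. Then the canonical metric $\psi_\varphi$ on $L$ is continuous over $X_Y$, and the family of canonical measures $(dd^c\psi_{\varphi,y})^n/(L_y^n)$ is continuous.*

*Proof.* Over a small compact subset of $Y$, choose a Fubini–Study metric $\psi$ on $L$. As in [Zha], the metrics $c^{-k}(\varphi^k)^*\psi$ converge uniformly to $\psi_\varphi$. Hence $\psi_\varphi$ is continuous and fibrewise semipositive, and Theorem B applies. ∎

Favre [Fav] proved the continuity of Monge–Ampère measures, and of the equilibrium measures of endomorphisms of $\mathbf P^n$, over the hybrid disc. L. Pille-Schneider [PS, §4] asked whether Monge–Ampère measures vary continuously in flat families over a general Banach ring. Theorem B answers this question. For the projective line over rings of sequences, see [FG] and [GY]. For metrics that come from adelic line bundles, related statements follow from the Deligne pairings of X. Yuan and S.-W. Zhang [YZ]. In particular, [GSYY] and [DM] prove the continuity of such fibre integrals when the base is a variety over a fixed valued field.

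The passage from polarized endomorphisms to rational maps rests on a uniform estimate.

**Theorem D** (*infra* Theorem 5.2). *Let $X$ be as in Theorem A, with fibres of degree $\delta$, and let $\psi_{\rm st}$ be the standard metric on $\mathcal O(1)$. For every compact subset of $Y$, there is a constant $C$ such that $\delta^{-1}(dd^c\psi_{{\rm st},y})^n$ is $C$-regular for all $y$ in this subset.*

Over a single field, this is the submean value property of S. Boucksom and M. Jonsson [BJ]. For complex one-parameter families, estimates of this kind are due to E. Di Nezza, V. Guedj and H. Guenancia [DGG].

### 1.2. Strategy of the proof of Theorem A

As in [Poi], we start from the measure $\chi$ given by the Haar measure of the unit torus or the Dirac mass at the Gauss point, and we show that its iterated pull-backs converge uniformly in $y$.

The integral of a test function against a pull-back of $\chi$ is a uniform limit of Mahler measures of norms. These are continuous over any ring. A Crofton formula then gives Theorem B. The relation between local heights and Mahler measures of resultants is classical; see [CM] for arbitrary valued fields and [DHS] for an application to the continuity of heights.

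For the convergence, we adapt the $dd^c$-method of T.-C. Dinh and N. Sibony [DS]. Regular measures are an algebraic version of their PB measures. The direct image of a test function by $\varphi^k$ is built from forms of degree $O(\deg_{n-1}(\varphi^k))$. By (1.1), its integrals against two regular measures differ by $O(\deg_{n-1}(\varphi^k))$, which is exponentially small compared with $d^k$.

It remains to show that the first two measures of the sequence are regular, with a uniform constant. We choose a point where $\|\sigma\|$ is almost maximal. We propagate this information to an integral curve through the point, and then to the whole variety.

### 1.3. Organization of the text

Section 2 reduces the statements to compact spaces of seminorms and introduces test functions. Section 3 deals with pull-backs of $\chi$. Theorems B, D and A are proved in Sections 4, 5 and 6 respectively.

**Conventions.** Absolute values satisfy the triangle inequality and may be trivial. Thus the complete archimedean fields are $\mathbf R$ and $\mathbf C$ with $|\cdot|_\infty^\varepsilon$, where $0<\varepsilon\le1$. Over $\mathbf R$, analytic spaces are quotients by complex conjugation, and the measures that we construct are the images of the corresponding complex ones. All measures are Radon measures. A *form* is a homogeneous polynomial.

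## 2. Berkovich spaces over a Banach ring

We use only the topology and the residue fields of Berkovich spaces. Section 2.1 isolates these data, and Section 2.2 provides a dense space of test functions.

### 2.1. Bases

For a commutative ring $R$, let $\operatorname{Val}(R)$ be the set of multiplicative seminorms on $R$, with the topology of pointwise convergence.

**Definition 2.1.** A *base* is a pair $(R,Y)$, where $Y$ is a compact subset of $\operatorname{Val}(R)$. For $y\in Y$, we denote by $s(y)\in\operatorname{Spec}R$ its kernel and by $\mathcal H(y)$ its completed residue field. A *field over $Y$* is a complete valued extension of some $\mathcal H(y)$. To *localize at $y$* is to replace $R$ by $R[1/f]$, where $f(y)\neq0$, and $Y$ by a compact neighbourhood of $y$ on which $f$ does not vanish.

Let $T$ be a separated $R$-scheme of finite type. The space $T^{\rm an}$ is obtained by gluing the preimages of $Y$ in $\operatorname{Val}(R')$, for the affine open subsets $\operatorname{Spec}R'$ of $T$. Its fibre $T_y$ is the analytification of $T_{\mathcal H(y)}$.

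Every element of $R$ is bounded on $Y$, so closed polydiscs over $Y$ are compact by Tychonoff's theorem. Consequently $T^{\rm an}$ is locally compact, it is compact if $T$ is projective, and projective morphisms induce proper maps. If $T$ is affine and $Z\subset T^{\rm an}$ is compact, then $(\mathcal O(T),Z)$ is again a base.

Let $Y\to S$ and $X$ be as in the introduction. Let $U\subset Y$ be an open subset that is a local model and maps to an affine open subset of $S$. The ring $\mathcal O(U)$ contains the images of the Banach ring and of the coordinates. Hence the continuous map $U\to\operatorname{Val}(\mathcal O(U))$ is injective and preserves completed residue fields. Every compact subset $Z\subset U$ thus gives a base $(\mathcal O(U),Z)$. The natural map from $X_Y|_Z$ to $(X_{\mathcal O(U)})^{\rm an}$ is a continuous bijection between compact Hausdorff spaces, so it is a homeomorphism.

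Our statements are local on $Y$, and their hypotheses are stable under base change. **From now on, we fix a base $(R,Y)$.**

### 2.2. Elementary functions

Let $X\subset\mathbf P^N_R$ be a closed subscheme. The following functions are variants of those used in [Fav], [Poi] and [PS].

**Definition 2.2.** An *elementary function of degree $m$* on $X^{\rm an}$ is a function
$$h=\max_{0\le j\le J}\big(\log\|\sigma_j\|+c_j\big),$$
where the $\sigma_j$ are forms of degree $m$ and the $c_j$ are real numbers. It is *finite* if it does not take the value $-\infty$.

**Lemma 2.3.** *The finite elementary functions span a dense subspace of $\mathcal C(X^{\rm an},\mathbf R)$.*

*Proof.* Since $\max_i\log\|T_i\|=0$, an elementary function of degree $m$ also has degree $m+1$. Finite elementary functions are therefore stable under sums and maxima, and they include the constants. The rational multiples of their differences form a vector lattice over $\mathbf Q$. By the lattice form of the Stone–Weierstrass theorem, it suffices to separate points.

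If two distinct points are not separated by any $\|T_i\|$, then $\|T_i\|=1$ at both for some $i$. They are then separated by the absolute value of a polynomial in the $T_j/T_i$, hence by some $\|\sigma\|$. In either case, a function $\max(\log\|\sigma\|,c)$ separates them. ∎

## 3. Radon measures

We prove that Mahler measures vary continuously (Section 3.1), and deduce the same for pull-backs of $\chi$ (Section 3.2).

### 3.1. Gauss, Haar, Mahler

Let $K$ be a complete valued field and $\rho\in\mathbf R_{>0}^r$. If $K$ is archimedean, let $\chi_\rho$ be the Haar probability measure on the torus $\{|t_i|=\rho_i\}\subset\mathbf A_K^{r,\rm an}$. Otherwise, let it be the Dirac mass at the Gauss point of polyradius $\rho$. It gives no mass to proper algebraic subsets. For $P=\sum a_\alpha t^\alpha\in K[t]$, set
$$\mathrm M_\rho(P)=\int\log|P|\,d\chi_\rho,\qquad \|P\|_\rho=\max_\alpha|a_\alpha|\rho^\alpha .$$
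We omit $\rho$ when $\rho=(1,\dots,1)$.

The function $\mathrm M_\rho$ takes products to sums and is invariant under extension of $K$. It can be computed by integrating one group of variables at a time. If $P\ne0$ and $D(P)$ is the sum of its partial degrees, then
$$\big|\mathrm M_\rho(P)-\log\|P\|_\rho\big|\le D(P)\log2,\qquad \sup_{|t_i|\le\rho_i}\log|P|\le \mathrm M_\rho(P)+D(P)\log4. \tag{3.1}$$
These are Mahler's inequalities in the archimedean case [BG, §1.6]. They are immediate in the ultrametric case.

For $P\in R[t]$ and $k\ge1$, define $P^{[k]}\in R[t]$ by requiring that $P^{[k]}(t_1^k,\dots,t_r^k)$ be the norm of $P$ from $R[t]$ to $R[t_1^k,\dots,t_r^k]$. The next lemma is a form of Graeffe's method.

**Lemma 3.1.** *For every $y\in Y$ such that $P_y\neq0$, we have*
$$\Big|\mathrm M_\rho(P_y)-k^{-r}\log\|P^{[k]}_y\|_{\rho^k}\Big|\le\frac{D(P)\log2}{k}.$$
*In particular, $y\mapsto \mathrm M_\rho(P_y)$ is continuous on $\{P_y\ne0\}$.*

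*Proof.* Over an extension of $\mathcal H(y)$, we have $P^{[k]}(t^k)=\prod_\zeta P(\zeta t)$. Here $\zeta$ runs through the $r$-tuples of roots of $z^k-1$, counted with multiplicity. Hence $\mathrm M_{\rho^k}(P_y^{[k]})=k^r\mathrm M_\rho(P_y)$ and $D(P_y^{[k]})\le k^{r-1}D(P)$. Now apply (3.1). ∎

### 3.2. Algebraic families of measures

Let $q\colon W\to U$ be a finite locally free morphism of rank $e$ between separated $R$-schemes of finite type. For a function $h$ on $W^{\rm an}$ and $\tau\in U^{\rm an}$, let $q_*h(\tau)$ be the sum of the values of $h$ at the $e$ geometric points of the fibre over $\mathcal H(\tau)$, counted with multiplicity. Thus $q_*\log|g|=\log|N_q(g)|$ for $g\in\mathcal O(W)$, where $N_q$ is the norm.

**Lemma 3.2.** *Let $h=\max_{0\le j\le J}(\log|g_j|+c_j)$, where the $g_j\in\mathcal O(W)$ have no common zero. For $l\ge1$, set*
$$N_l=N_q\Big(\sum_ju_jg_j^l\Big)\in\mathcal O(U)[u_0,\dots,u_J],\qquad \rho_l=(\exp(lc_j))_j .$$
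*Then $l^{-1}\mathrm M_{\rho_l}(N_l(\tau))$ and $l^{-1}\log\|N_l(\tau)\|_{\rho_l}$ both converge to $q_*h(\tau)$, uniformly on $U^{\rm an}$.*

*Proof.* The polynomial $N_l(\tau)$ is the product of the $e$ linear forms $\sum_ju_jg_j(w)^l$. Apply (3.1) to each factor, then to the product. Both errors are at most $2e(J+1)\log2/l$. ∎

**Lemma 3.3.** *Let $X\subset\mathbf P^N_R$ be closed and let $p\colon W\to X$ be an $R$-morphism. For every continuous function $h$ on $X^{\rm an}$, the function $q_*(h\circ p)$ is continuous and bounded.*

*Proof.* Line bundles on semilocal schemes are trivial. Working locally on $U$, we may thus assume that $p^*\mathcal O(1)$ is trivial. If $h$ is finite elementary, then, locally over $U$, the function $h\circ p$ is the difference of two functions as in Lemma 3.2. So $q_*(h\circ p)$ is continuous. The general case follows from Lemma 2.3 and the bound $|q_*(h\circ p)|\le e\sup|h|$. ∎

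**Definition 3.4.** Assume moreover that $U=\{F\ne0\}\subset\mathbf A^r_R$, where $F_y\neq0$ for all $y\in Y$. Fix $\rho\in\mathbf R^r_{>0}$. The measures $\nu_y$ on $X_y$ defined by
$$\int h\,d\nu_y=\int_{U_y}q_*(h\circ p)\,d\chi_\rho \tag{3.2}$$
form an *algebraic family*.

Shrinking $U$, while keeping $F_y\neq0$, does not change these measures. Formula (3.2) extends from continuous functions to Baire functions that are bounded above or below.

**Proposition 3.5.** *An algebraic family is continuous. Moreover, let $h$ be an elementary function whose forms have no common zero on the fibre of $W$ over the generic point of $U_{s(y)}$. Then $z\mapsto\int h\,d\nu_z$ is finite and continuous near $y$.*

*Proof.* By Lemma 2.3, the second assertion implies the first. Localize at $y$ and shrink $U$, so that $p^*\mathcal O(1)$ is trivial and the forms have no common zero on $W$. Then $h\circ p$ is the difference of two functions as in Lemma 3.2.

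For each of them, write $N_l=P_l/F^{b_l}$ with $P_l\in R[t,u]$. The polynomial $P_l$ is nonzero at every $z\in Y$, and
$$\int_{U_z}\mathrm M_{\rho_l}(N_l(\tau))\,d\chi_\rho(\tau)=\mathrm M_{(\rho,\rho_l)}(P_{l,z})-b_l\,\mathrm M_\rho(F_z).$$
This is continuous in $z$ by Lemma 3.1. We conclude by the uniform convergence in Lemma 3.2. ∎

Finally, let $f\colon X\dashrightarrow X'$ be a dominant rational map between integral projective varieties of the same dimension over a complete valued field. It restricts to a finite locally free morphism between dense open subsets. If a measure $\nu$ on $X'^{\rm an}$ gives no mass to proper subvarieties, Lemma 3.3 allows us to define $f^*\nu$ by
$$\int h\,d(f^*\nu)=\int f_*h\,d\nu .$$
This formula extends to Baire functions as above. It follows that $f^*\nu$ gives no mass to proper subvarieties, and that pull-back is compatible with composition.

## 4. Metrics on line bundles

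We recall the properties of Monge–Ampère measures over a field (Section 4.1). We then show that certain metrics give algebraic families (Section 4.2), and we prove Theorem B (Section 4.3).

### 4.1. Monge–Ampère measures over a field

We write metrics additively: $\|\sigma\|_\psi=|\sigma|\exp(-\psi)$. A *Fubini–Study metric* on $L$ is a metric $\frac1m\max_j(\log|\sigma_j|+c_j)$, where the finitely many sections $\sigma_j$ generate $L^{\otimes m}$ and the $c_j$ are real. The standard metric on $\mathcal O(1)$ is $\psi_{\rm st}=\max_i\log|T_i|$.

Over a complete valued field $K$, a metric is *semipositive* if it is a uniform limit of Fubini–Study metrics. For $K$ archimedean and $L$ ample, these are the continuous plurisubharmonic metrics [BE, §7].

Let $X$ be a projective $K$-scheme of pure dimension $n$. Semipositive metrics $\psi_i$ on line bundles $L_i$ define a positive measure
$$\mathrm{MA}(\psi_1,\dots,\psi_n)=dd^c\psi_1\wedge\dots\wedge dd^c\psi_n.$$
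We write $\mathrm{MA}(\psi)$ when all the $\psi_i$ equal $\psi$. For the absolute value $|\cdot|_\infty^\varepsilon$, one takes the usual measure of the metrics $\psi_i/\varepsilon$. We use the following properties, for which we refer to [BE, §8], and also to [CLD] for (b) and [CLT] for (d).

**(a)** The measure is symmetric and additive in each $\psi_i$. It is linear in the fundamental cycle of $X$ and has mass $(L_1\cdots L_n)$. It is the image of the measure obtained after any complete extension of $K$. For $n=0$, it equals $\sum_x\dim_K(\mathcal O_{X,x})\,\delta_x$.

**(b)** Its restriction to an open subset $\Omega\subset X^{\rm an}$ depends only on the analytic space $\Omega$ and the restricted metrized bundles.

Set $\Theta=dd^c\psi_2\wedge\dots\wedge dd^c\psi_n$. Let $h,h'$ be functions, each of which is the difference of two semipositive metrics on a line bundle.

**(c)** We have $\int h\,dd^ch'\wedge\Theta=\int h'\,dd^ch\wedge\Theta$.

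**(d)** Let $\sigma$ be a section of $L_1$ that vanishes on no irreducible component. Then $\log\|\sigma\|_{\psi_1}$ is integrable for all Monge–Ampère measures, and
$$\int\log\|\sigma\|_{\psi_1}\,dd^ch\wedge\Theta=\int_{\operatorname{div}\sigma}h\,\Theta-\int h\,dd^c\psi_1\wedge\Theta .$$

**Lemma 4.1.** *Let $h$ be either the difference of two semipositive metrics on $L_0$, or $\log\|\sigma\|_{\psi_0}$, where $\psi_0$ is semipositive on $L_0$ and $\sigma$ vanishes on no irreducible component. If $\psi_i,\psi_i'$ are semipositive on $L_i$, then*
$$\Big|\int h\,\mathrm{MA}(\psi_1,\dots,\psi_n)-\int h\,\mathrm{MA}(\psi'_1,\dots,\psi'_n)\Big|\le2\sum_{i=1}^n\sup|\psi_i-\psi_i'|\,(L_0\cdots\widehat{L_i}\cdots L_n).$$

*Proof.* Change one metric at a time. By (c) or (d), the $i$-th difference is the integral of $\psi_i-\psi'_i$ against the difference of two positive measures, each of mass $(L_0\cdots\widehat{L_i}\cdots L_n)$. ∎

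### 4.2. A Crofton formula

In the rest of Section 4, the closed subscheme $X\subset\mathbf P^N_R$ is flat and finitely presented, with fibres of pure dimension $n$.

Let $\sigma_0,\dots,\sigma_J$ generate a line bundle $L$, and let $\rho\in\mathbf R_{>0}^{J+1}$. The associated *Mahler metric* is given, in local trivializations, by
$$\psi(x)=\mathrm M_\rho\Big(\sum_jt_j\sigma_j(x)\Big).$$
The coefficients of $(\sum t_j\sigma_j)^{[k]}$ are sections of $L^{\otimes k^{J+1}}$. By Lemma 3.1, $\psi$ is therefore a uniform limit of Fubini–Study metrics. In particular, it is continuous and fibrewise semipositive.

It equals $\max_j\log(\rho_j|\sigma_j|)$ on ultrametric fibres. By Jensen's formula, this equality holds on all fibres if $J=1$. In general, the difference is at most $(J+1)\log2$. Taking powers of the sections, we see that every Fubini–Study metric on $L$ is a uniform limit of metrics $\psi/l$, where $\psi$ is a Mahler metric on $L^{\otimes l}$.

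**Proposition 4.2.** *For $1\le i\le n$, let $\psi_i$ be the Mahler metric associated with $(\sigma_{ij})_j$ and $(\rho_{ij})_j$. Set $\ell_i=\sum_jt_{ij}\sigma_{ij}$ and*
$$W=\{\ell_1=\dots=\ell_n=0\}\subset X\times\mathbf A^r,$$
*where the $t_{ij}$ are the coordinates of $\mathbf A^r$. After localizing at any point of $Y$, the scheme $W$ is finite locally free over an open subset $U$ as in Definition 3.4. The resulting algebraic family, with $\rho=(\rho_{ij})$, is $\mathrm{MA}(\psi_1,\dots,\psi_n)$.*

*Proof.* The generic member of a base point free system on a scheme of finite type over a field contains no associated point. Hence $\ell_1,\dots,\ell_n$ form a regular sequence along the fibre of $W$ over the generic point of $\mathbf A^r_{s(y)}$. This fibre is finite, and $W\to\mathbf A^r$ is flat along it [EGA, IV, 11.3.8]. The first assertion follows by properness.

For the second, fix a field $K$ over $Y$, which we may assume is not $\mathbf R$. Let $h$ be a finite elementary function, and write $\rho_1=(\rho_{1j})_{0\le j\le J}$. We claim that
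$$\int h\,dd^c\psi_1\wedge\Theta=\int\Big(\int_{\operatorname{div}\ell_1(\tau)}h\,\Theta\Big)d\chi_{\rho_1}(\tau), \tag{4.1}$$
where the inner integral is taken over $\mathcal H(\tau)$. The proposition follows from this by induction on $n$ and Lemma 2.3. By (a) and (d), it suffices to show that, for every Monge–Ampère measure $\Xi$ on $X_K^{\rm an}$,
$$\int\Big(\int\log\|\ell_1(\tau)\|_{\psi_1}\,d\Xi_{\mathcal H(\tau)}\Big)d\chi_{\rho_1}(\tau)=0 .$$

Over $\mathbf C$, the integrand is bounded above. The equality follows from Fubini's theorem and the definition of $\psi_1$.

In the ultrametric case, $\tau$ is the Gauss point and $\|\ell_1\|_{\psi_1}\le1$. Let $\alpha$ be the mass of $\{\|\ell_1\|_{\psi_1}<1\}$. Introduce $k$ independent copies of the variables $t_{1j}$, and extend scalars to the completed residue field of the Gauss point of polyradius $(\rho_1,\dots,\rho_1)$. We obtain sections $\ell^{(1)},\dots,\ell^{(k)}$. By (a), each set $\{\|\ell^{(i)}\|_{\psi_1}<1\}$ has mass $\alpha$.

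The determinant of the coefficients of any $J+1$ of these sections has absolute value $\prod_j\rho_{1j}$. By Cramer's rule, at every point one of these $J+1$ sections has norm $1$. Each point thus lies in at most $J$ of the $k$ sets, so that $k\alpha\le J\,\Xi(X_K^{\rm an})$. Letting $k\to\infty$ gives $\alpha=0$, which proves (4.1). ∎

**Corollary 4.3.** *Let $K$ be a complete valued field.*

1. *Let $f\colon X'\to X''$ be a surjective morphism of integral projective $K$-varieties of dimension $n$. For Mahler metrics $\psi_i$ on $X''$, we have $\mathrm{MA}(f^*\psi_1,\dots,f^*\psi_n)=f^*\mathrm{MA}(\psi_1,\dots,\psi_n)$.*
2. *On $(\mathbf P^1_K)^n$, we have $\mathrm{MA}(\mathrm{pr}_1^*\psi_{\rm st},\dots,\mathrm{pr}_n^*\psi_{\rm st})=\chi$.*

*Proof.* For $\tau$ in a dense open subset, the fibre $W_\tau\subset X''$ lies in the open set over which $f$ is finite locally free. The corresponding fibre for $X'$ is $f^{-1}(W_\tau)$. This gives (1). For (2), the fibre $W_\tau$ is the point $(-\tau_{i0}/\tau_{i1})_i$, and this map sends $\chi$ to $\chi$. ∎

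### 4.3. Continuous families

**Theorem 4.4.** *Let $\psi_1,\dots,\psi_n$ be continuous, fibrewise semipositive metrics on line bundles $L_1,\dots,L_n$ on $X$. Then the family $\mu_y=\mathrm{MA}(\psi_{1,y},\dots,\psi_{n,y})$ is continuous.*

*Moreover, let $\sigma$ be a section of a line bundle $L_0$ with a continuous metric $\psi_0$. If $\sigma$ vanishes on no irreducible component of any $X_y$, then $y\mapsto\int\log\|\sigma\|_{\psi_0}\,d\mu_y$ is finite and continuous.*

*Proof.* Write $\psi_i=(\psi_i+a\psi_{\rm st})-a\psi_{\rm st}$ with $a$ large. By multilinearity, we may assume that $L_1,\dots,L_n$ are very ample.

Fix $y\in Y$ and $\varepsilon>0$. Approximate $\psi_{i,y}$ by a Fubini–Study metric over $\mathcal H(y)$. After taking high powers, its sections are forms in the coordinates of the embedding defined by $L_i$. Approximate their coefficients by elements of the residue field of $s(y)$. Then clear denominators, adjusting the constants $c_j$, and lift the forms to $R$. After localizing at $y$, they have no common zero on $X$.

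We thus obtain metrics $\psi'_i$ on $L_i$, each a positive rational multiple of a Mahler metric, such that $|\psi_i-\psi_i'|<\varepsilon$ on $X_y$. By compactness, the same inequality holds on $X^{\rm an}$ after localizing again. Let $\mu'_z$ be their Monge–Ampère measures.

Let $h$ be a finite elementary function, or $\log\|\sigma\|$ for a form $\sigma$ that vanishes on no component of a fibre. In the second case, $n$ generic members of base point free systems have no common point on $\{\sigma=0\}$. By Propositions 4.2 and 3.5, the function $z\mapsto\int h\,d\mu'_z$ is continuous near $y$. By Lemma 4.1, it differs from $\int h\,d\mu_z$ by at most $C\varepsilon$. The constant $C$ involves only intersection numbers, which are locally constant by flatness. As $\varepsilon$ is arbitrary, $z\mapsto\int h\,d\mu_z$ is continuous at $y$. Lemma 2.3 gives the first assertion.

For the second, localize and choose a form $\sigma'$ of degree $b$ that vanishes on no component of a fibre, with $L_0(b)$ very ample. The product $\sigma\sigma'$ is a coordinate of some embedding defined by $L_0(b)$. The previous case applies to $\sigma\sigma'$ and to $\sigma'$. Finally, $\log\|\sigma\|_{\psi_0}$ differs from $\log\|\sigma\sigma'\|-\log\|\sigma'\|$ by a continuous function. ∎

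## 5. A uniform submean inequality

We treat curves first (Section 5.1), then prove Theorem D (Section 5.2). We extend it to pull-backs of $\chi$ by rational maps in Section 5.3.

From now on, $X\subset\mathbf P^N_R$ is closed, flat and finitely presented, with geometrically integral fibres of dimension $n\ge1$ and degree $\delta$.

The letter $C$ denotes a positive constant that may change from line to line. It may depend on the data given over the base, but **not on the field $K$ over $Y$, the form $\sigma$ or its degree $m\geq 1$**. Since $Y$ is compact, we may localize when looking for such a constant. We may also enlarge $K$, since this changes neither suprema nor the integrals under consideration. In particular, we may assume that $K\ne\mathbf R$, that any point we choose is $K$-rational, and that $\sigma$ can be rescaled to have supremum norm $1$.

### 5.1. The case of curves

**Lemma 5.1.** *Assume that $n=1$. Let $x$ be a section of the smooth locus of $X$ over $R$, and let $\psi$ be a continuous, fibrewise semipositive metric on $\mathcal O(1)$. Let $K$ be a field over $Y$ and $\sigma$ a form of degree $m$ over $K$, with $\|\sigma\|_\psi\le1$ on $X_K^{\rm an}$ and $\sigma(x)\ne0$. Then*
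$$\int\log\|\sigma\|_\psi\,dd^c\psi\ge C\big(\log\|\sigma(x)\|_\psi-m\big).$$

*Proof.* The section $x$ is a relative Cartier divisor. It is ample because the fibres are integral curves. Choose $e\ge1$ such that $\mathcal O(ex)\otimes\mathcal O(-1)$ is globally generated, and let $\psi'$ be a Fubini–Study metric on this bundle.

Let $G$ be the logarithm of the norm of the canonical section of $\mathcal O(ex)$, for the metric $\psi+\psi'$. We have $G\le C$ by compactness, and $\int G\,dd^c\psi\ge-C$ by Theorem 4.4.

For $\lambda>0$, set $h=\max(\log\|\sigma\|_\psi,-\lambda)$. Then $h\le0$ and $h=\psi''-m\psi$, where $\psi''=\max(\log|\sigma|,m\psi-\lambda)$ is semipositive. By (d),
$$\int h\,dd^c\psi\ \ge\int h\,dd^c(\psi+\psi')=e\,h(x)-\int G\,dd^c\psi''+m\int G\,dd^c\psi\ \ge\ e\,h(x)-Cm,$$
since $dd^c\psi''$ has mass $m\delta$. Let $\lambda\to\infty$. ∎

### 5.2. The standard measure

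**Theorem 5.2.** *There is a constant $C$ such that, for every field $K$ over $Y$, the measure $\delta^{-1}\mathrm{MA}(\psi_{\rm st})$ on $X_K^{\rm an}$ is $C$-regular.*

*Proof.* **Step 1: a compact family of projections.** Fix $y\in Y$. Let $\ell_0,\dots,\ell_n$ be linear forms with indeterminate coefficients, and let $t_1,\dots,t_n$ be further indeterminates. Let $\mathbf A$ be the affine space over $R$ with coordinates $(\ell,t)$. In $X\times\mathbf A$, consider
$$\Gamma=\{\ell_i=t_i\ell_0\ \text{ for }1\le i\le n-1\},\qquad W=\Gamma\cap\{\ell_n=t_n\ell_0\}.$$
Over the generic point of $\mathbf A_{s(y)}$, these are generic linear sections. By Bertini's theorems [Jou, Théorème 6.3], the first is a geometrically integral curve and the second is finite étale. Both are flat along this fibre, as in Proposition 4.2. For proper flat morphisms of finite presentation, these conditions on the fibres are open [EGA, IV, 12.2.4].

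After localizing at $y$, we obtain a polynomial $F(\ell,t)$, nonzero at every point of $Y$, such that the following hold over $U=\{F\neq0\}$:

- the forms $\ell_0,\dots,\ell_n$ have no common zero on $X$;
- $\Gamma$ is flat, and its fibres are geometrically integral curves;
- $W$ is finite étale of degree $\delta$.

We restrict $\Gamma$ and $W$ to $U$, and set $\psi_\ell=\max_i\log|\ell_i|$. For $\kappa>0$, let $Z_\kappa\subset U^{\rm an}$ be the compact set on which all the coordinates have absolute value $1$ and $\log|F|\ge-\kappa$.

By Lemma 3.1 and compactness, there is $C_0$ such that $\mathrm M(F_z)\ge-C_0$ for all $z\in Y$, and $\log|F|\le C_0$ on the unit polydisc. Let $K$ be a field over $Y$. Choose $\ell$ in the support of $\chi$ with
$$\mathrm M(F(\ell,\cdot))\ge-C_0 .$$
Some point of $Z_{C_0}$ lies above $\ell$. By compactness, $|\psi_\ell-\psi_{\rm st}|\le C$ on $X_K^{\rm an}$. We write $\|\cdot\|_\ell$ for the norm defined by $\psi_\ell$.

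Let $\sigma$ be a form of degree $m$, normalized by $\sup\|\sigma\|_\ell=1$. It suffices to prove that
$$\int\log\|\sigma\|_\ell\ \mathrm{MA}(\psi_{\rm st})\ge-Cm. \tag{5.1}$$

**Step 2: a point where $\sigma$ is large.** The morphism $\pi=(\ell_0:\dots:\ell_n)\colon X_K\to\mathbf P^n_K$ is finite of degree $\delta$. Since $\mathbf P^n$ is normal, the characteristic polynomials of the functions $\sigma/\ell_i^m$ have regular coefficients on the standard charts. They give a relation
$$\sigma^\delta+A_1(\ell_0,\dots,\ell_n)\sigma^{\delta-1}+\dots+A_\delta(\ell_0,\dots,\ell_n)=0,$$
where $A_j$ is a form of degree $jm$. Set $a_j(t)=A_j(1,t)$.

Evaluate this relation at a point where $\|\sigma\|_\ell=1$. At that point, $|A_j(\ell_0,\dots,\ell_n)|\ge\delta^{-1}\max_i|\ell_i|^{jm}$ for some $j$. As $A_j$ has at most $2^{njm}$ monomials, (3.1) gives $\mathrm M(a_j)\ge-Cm$. Hence $\mathrm M(a_jF(\ell,\cdot)^m)\ge-Cm$, and we may choose $t$ in the support of $\chi$ with
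$$\log|a_j(t)|+m\log|F(\ell,t)|\ge-Cm. \tag{5.2}$$

In particular, $F(\ell,t)\neq0$. Thus $\pm a_j(t)$ is an elementary symmetric function of the values of $\sigma/\ell_0^m$ on $\pi^{-1}(t)=W_{\ell,t}$. Since $|t_i|=1$, these values have absolute values $\|\sigma(w)\|_\ell\le1$. Therefore
$$|a_j(t)|\le2^\delta\max_{w\in W_{\ell,t}}\|\sigma(w)\|_\ell\le2^\delta .$$
Both terms on the left of (5.2) are at most $Cm$, so each is at least $-Cm$. We conclude that $(\ell,t)$ lies over $Z_{C_1}$, for a uniform constant $C_1$, and that
$$\log\|\sigma(w)\|_\ell\ge-Cm\qquad\text{for some }w\in W_{\ell,t}.$$

**Step 3: a fibre on which $\sigma$ is large.** The curve $\Gamma\times_UW\to W$ has a tautological section. It lies in the smooth locus, since each geometric fibre of $W$ is a reduced Cartier divisor on the corresponding fibre of $\Gamma$. Apply Lemma 5.1 to this curve and the metric $\psi_\ell$, over the base formed by $\mathcal O(W)$ and the preimage of $Z_{C_1}$. We obtain
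$$\int_{\Gamma_{\ell,t}}\log\|\sigma\|_\ell\,dd^c\psi_\ell\ge-Cm .$$
On $\Gamma_{\ell,t}$, we have $\psi_\ell=\max(\log|\ell_0|,\log|\ell_n|)$. By Corollary 4.3, $dd^c\psi_\ell$ is the pull-back of $\chi$ by $\ell_n/\ell_0$. The integral therefore equals $\mathrm M(a_\delta(t_1,\dots,t_{n-1},\cdot))$. Hence there is a point $t'$ of the unit torus such that
$$\log|a_\delta(t')|\ge-Cm. \tag{5.3}$$

**Step 4: the whole variety.** Let $\psi'$ be the Mahler metric associated with $\ell_0,\dots,\ell_n$ and radii $1$. For an $n\times(n+1)$ matrix $\tau$, let $\Delta(\tau)$ be the vector of its signed maximal minors. For general $\tau$, the fibre in Proposition 4.2 is $\pi^{-1}(\Delta(\tau))$. Hence
$$\int\log\|\sigma\|_\ell\ \mathrm{MA}(\psi')=\mathrm M(A_\delta\circ\Delta)-m\delta\int\log\max_j|\Delta_j|\,d\chi\ \ge\ \mathrm M(A_\delta\circ\Delta)-m\delta\log n! .$$
The polynomial $A_\delta\circ\Delta$ has degree $nm\delta$. It takes the value $\pm a_\delta(t')$ at the matrix $(-t'\,|\,I_n)$, which lies in the unit polydisc. By (3.1) and (5.3), its Mahler measure is at least $-Cm$. Since $|\psi'-\psi_{\rm st}|\le C$, Lemma 4.1 gives (5.1). ∎

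### 5.3. Pull-backs by rational maps

Let $X'$ be another flat, finitely presented projective $R$-scheme with geometrically integral fibres of dimension $n$. A *rational map $f\colon X\dashrightarrow X'$ of degree $e$* is an $R$-morphism, defined on an open subset that meets every fibre, such that every $f_s$ is dominant of degree $e$. Such maps can be composed, and their degrees multiply.

**Lemma 5.3.** *For every $s\in\operatorname{Spec}R$, the map $f$ restricts to a finite locally free morphism of rank $e$ between affine open neighbourhoods of the generic points $\xi$ of $X_s$ and $\xi'$ of $X'_s$.*

*Proof.* By the fibrewise flatness criterion [EGA, IV, 11.3.10], $f$ is flat and quasi-finite on an affine neighbourhood $X^1$ of $\xi$. Over an étale neighbourhood $V'$ of $\xi'$, we can write $X^1\times_{X'}V'=W_1\sqcup W_2$, where $W_1$ is finite and contains the fibre of the marked point [EGA, IV, 18.12.1]. After shrinking $V'$, it is locally free of rank $e$.

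The image of $W_2$ in $X'$ is open. If it were nonempty, it would contain the generic point of some fibre of $X'$, over which $f$ would have degree greater than $e$. So $W_2$ is empty. By descent, $X^1$ is finite locally free of rank $e$ over the image of $V'$, which we may shrink to an affine open set. ∎

Since $\xi$ is the only point above $\xi'$, the source can be made arbitrarily small by shrinking the target. In particular, let $q\colon X\dashrightarrow\mathbf P^n_R$ be a rational map of degree $e$. Then $q^*\chi$ is, locally on $Y$, an algebraic family for which $W$ is an open subset of $X$.

**Proposition 5.4.** *For such a map $q$, there is a constant $C$ such that $e^{-1}q^*\chi$ is $C$-regular on $X_K^{\rm an}$ for every field $K$ over $Y$.*

*Proof.* After localizing, $q$ restricts to a finite locally free morphism $W\to U=\{F\ne0\}\subset\mathbf A^n_R$, where $F$ is nonzero at every point of $Y$. We may assume that $\mathcal O(W)$ is free over $\mathcal O(U)$ and that $\mathcal O(1)$ is trivial on $W$. We may also assume that $q=(P_1/Q,\dots,P_n/Q)$, where $P_i,Q$ are forms of degree $a\ge1$ and $Q$ is invertible on $W$.

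On the unit torus, $\log|F|$ is uniformly bounded above and its integral is uniformly bounded below. For large $\kappa$, the compact set
$$Z=\{|t_i|=1,\ \log|F|\ge-\kappa\}\subset U^{\rm an}$$
therefore has $\chi$-measure at least $1/2$ in every fibre. Its preimage in $W^{\rm an}$ is compact, so it lies in $\Omega=\{\log\|Q\|>-\lambda\}$ for some $\lambda$. Consider the Fubini–Study metrics
$$\psi_i=\max(\log|P_i|,\ \log|Q|,\ a\psi_{\rm st}-\lambda)$$
on $\mathcal O(a)$. They satisfy $|\psi_i-a\psi_{\rm st}|\le C$.

Fix $K$. The graph of $q$ in $X_K\times(\mathbf P^1)^n$ is isomorphic to $X_K$ over $\{Q\ne0\}$. Over $\Omega$, this isomorphism identifies $\psi_i$ with $\mathrm{pr}_i^*\psi_{\rm st}$. By (b) and Corollary 4.3, the measures $\mathrm{MA}(\psi_1,\dots,\psi_n)$ and $q^*\chi$ coincide on $\Omega$.

Let $\sigma$ be a form of degree $m$ with $\sup\|\sigma\|=1$. Since $\log\|\sigma\|\le0$, Lemma 4.1 and Theorem 5.2 give
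$$\int_{Z_K}q_*\log\|\sigma\|\,d\chi\ \ge\int\log\|\sigma\|\ \mathrm{MA}(\psi_1,\dots,\psi_n)\ \ge\ a^n\!\int\log\|\sigma\|\ \mathrm{MA}(\psi_{\rm st})-Cm\ \ge-Cm .$$
Hence $q_*\log\|\sigma\|(\tau)\ge-Cm$ for some $\tau\in Z_K$.

In a trivialization of $\mathcal O(1)$, the coordinates $T_i$ become functions $g_i\in\mathcal O(W)$. Multiplying them by a power of $F$, we may assume that their multiplication matrices have entries in $R[t]$. Then $N_\sigma=N_q(\sigma(g_0,\dots,g_N))$ is a polynomial in $t$ of degree at most $Cm$, and
$$q_*\log\|\sigma\|=\log|N_\sigma|-m\beta,\qquad\text{where }\beta=q_*\max_i\log|g_i| .$$
The function $\beta$ is continuous, hence bounded on $Z$. By the proof of Proposition 3.5, $\int\beta\,d\chi$ is continuous, hence bounded, on $Y$. It follows that $\log|N_\sigma(\tau)|\ge-Cm$, and (3.1) gives $\mathrm M(N_\sigma)\ge-Cm$. Finally,
$$\int\log\|\sigma\|\,d(q^*\chi)=\mathrm M(N_\sigma)-m\int\beta\,d\chi\ge-Cm .\qquad ∎$$

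## 6. Dynamical systems on a relative projective variety

Let $X$ be as in Section 5. Let $\varphi\colon X\dashrightarrow X$ be a rational map of degree $d$ such that $\lambda_{n-1}(\varphi_s)<d$ for all $s\in\operatorname{Spec}R$. We bound the degrees of its iterates (Section 6.1) and their action on test functions (Section 6.2). Theorem A follows in Section 6.3.

By prime avoidance, there are $n+1$ forms of a common degree $a$ with no common zero on a given fibre. After localizing, they define a finite morphism
$$\pi\colon X\to\mathbf P^n_R$$
of degree $e=a^n\delta$. We fix it for the rest of the text.

### 6.1. Degrees of the iterates

The next lemma rests on the semicontinuity of degrees, as in [Xie].

**Lemma 6.1.** *After localizing, there are $C>0$ and $0<\theta<1$ such that $\deg_{n-1}(\varphi_s^k)\le C(\theta d)^k$ for all $s\in\operatorname{Spec}R$ and all $k\ge0$.*

*Proof.* Represent $\varphi$ by a finite locally free morphism between affine open subsets that meet every fibre (Lemma 5.3). This morphism and $X$ descend to a finitely generated subring $R_0\subset R$, keeping these properties, flatness and the geometric integrality of the fibres [EGA, IV, §8, 9.7.7 and 11.2.6].

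Each minimal prime of $R_0$ is the contraction of a prime of $R$, and degrees are invariant under field extension. So $\lambda_{n-1}<d$ at the finitely many generic points of $\operatorname{Spec}R_0$. It remains to check that $\deg_{n-1}(\varphi^k_s)$ does not increase under specialization.

This can be checked over a discrete valuation ring. The closure of the graph of the generic map is flat, and its special fibre contains the graph of the special map as a component. The number $(p_1^*H\cdot p_2^*H^{n-1})$ is the same on both fibres. Every component of the special fibre contributes a nonnegative amount, since both classes are nef. ∎

### 6.2. Direct images of elementary functions

**Lemma 6.2.** *Let $K$ be a field over $Y$ and $f\colon X_K\dashrightarrow X_K$ a dominant rational map. Let $\nu,\nu'$ be $C$-regular measures. Let $h\not\equiv-\infty$ be an elementary function of degree $m$ on $X_K^{\rm an}$. Then $f_*h$ is integrable for $\nu$ and $\nu'$, and*
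$$\Big|\int f_*h\,d(\nu-\nu')\Big|\le4Ca^n\,m\deg_{n-1}(f).$$

*Proof.* Let $v\not\equiv-\infty$ be elementary of degree $k$. Applying (1.1) to a form that realizes $\sup v$, we see that $\int v\,d\nu$ and $\int v\,d\nu'$ both lie in $[\sup v-Ck,\ \sup v]$. Hence
$$\Big|\int v\,d(\nu-\nu')\Big|\le Ck. \tag{6.1}$$

Write $h=\max_j(\log\|\sigma_j\|+c_j)$, with $\sigma_0\ne0$ on $X_K$. Outside $\{\sigma_0=0\}$, we have $h=h_1-h_2$, where
$$h_1=\max_j(\log|\sigma_j/\sigma_0|+c_j),\qquad h_2=\max_i\log|T_i^m/\sigma_0| .$$
We treat $h_1$; the argument for $h_2$ is the same.

Let $\widetilde X$ be the normalization of $X_K$, and let $p_1,p_2$ be the two projections from the normalized graph of $f$ to $\widetilde X$. The effective Weil divisor $D=p_{2*}p_1^*\operatorname{div}(\sigma_0)$ has degree $m\deg_{n-1}(f)$. The divisor $\pi_*D$ on $\mathbf P^n$ has degree $a^{n-1}\deg D$. Pulling back its equation, we obtain a form $Q$, nonzero on $X_K$, such that
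$$\operatorname{div}(Q)\ge D\ \text{ on }\widetilde X,\qquad b:=\deg Q=a^nm\deg_{n-1}(f).$$

For $l\ge1$, write
$$N_f\Big(\sum_ju_j(\sigma_j/\sigma_0)^l\Big)=\sum_\alpha A_\alpha u^\alpha,\qquad A_\alpha\in K(X).$$
The divisor of a norm is the direct image of the divisor [Ful, Proposition 1.4]. Applying this over $K(u)$, we find that the poles of the left side are bounded by $lD$. Its order along a prime divisor of $\widetilde X$ is the minimum of the orders of the $A_\alpha$. Hence each $Q^lA_\alpha$ is a section of $\mathcal O(lb)$ on $\widetilde X$.

The ring $\bigoplus_{k\ge0}H^0(\widetilde X,\mathcal O(k))$ is finite over the homogeneous coordinate ring of $X_K$ and has the same fraction field. Choose a nonzero homogeneous element $\gamma$ of the conductor. It is independent of $l$, and each $\gamma Q^lA_\alpha$ is the restriction of a form. Thus
$$v_l=\max_\alpha\Big(\log\|\gamma Q^lA_\alpha\|+l\sum_j\alpha_jc_j\Big)\qquad\text{and}\qquad v'_l=\log\|\gamma Q^l\|$$
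are elementary of degree $lb+\deg\gamma$.

By Lemma 3.2, $(v_l-v'_l)/l$ converges uniformly to $f_*h_1$ on the analytification of a dense open subset. This subset has full measure for $\nu$ and $\nu'$. So $f_*h_1$ is integrable, and (6.1) gives $|\int f_*h_1\,d(\nu-\nu')|\le2Cb$. Adding the same bound for $h_2$ proves the lemma. ∎

### 6.3. Equilibrium measures

For $k\ge0$, consider the families of probability measures
$$\nu_k=\frac1{e\,d^k}(\pi\circ\varphi^k)^*\chi=d^{-k}(\varphi^k)^*\nu_0 .$$

**Theorem 6.3.** *For every $y\in Y$, the measures $\nu_{k,y}$ converge to a probability measure $\mu_{\varphi,y}$, and the following hold.*

1. *The measure $\mu_{\varphi,y}$ is $C$-regular, with $C$ independent of $y$. It is the limit of $d^{-k}(\varphi^k)^*\nu$ for every regular $\nu$. It is the only regular probability measure $\mu$ such that $\varphi^*\mu=d\,\mu$.*
2. *The family $(\mu_{\varphi,y})_{y\in Y}$ is continuous.*
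3. *For every form $\sigma$ over $R$, the function $y\mapsto\int\log\|\sigma\|\,d\mu_{\varphi,y}\in[-\infty,+\infty[$ is continuous.*

*Proof.* We may localize so that Lemma 6.1 applies. By Proposition 5.4, applied to $\pi$ and $\pi\circ\varphi$, the measures $\nu_{0,y}$ and $\nu_{1,y}$ are regular with a constant independent of $y$. Let $h\not\equiv-\infty$ be elementary of degree $m$ on $X_y$. By Lemmas 6.2 and 6.1,
$$\Big|\int h\,d(\nu_{k+1,y}-\nu_{k,y})\Big|=d^{-k}\Big|\int(\varphi^k)_*h\ d(\nu_{1,y}-\nu_{0,y})\Big|\le Cm\theta^k .$$
By Lemma 2.3, the sequence $(\nu_{k,y})$ converges to a probability measure $\mu_{\varphi,y}$. For finite $h$, we obtain
$$\Big|\int h\,d\mu_{\varphi,y}-\int h\,d\nu_{k,y}\Big|\le Cm\theta^k. \tag{6.2}$$
For general $h$, the functions $\max(h,-\lambda)$ are finite elementary of the same degree. So (6.2) holds for $h$ by monotone convergence. The constant depends on neither $y$ nor $h$.

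(1) Taking $k=0$ and $h=\log\|\sigma\|$ in (6.2) shows that $\mu_{\varphi,y}$ is regular, uniformly in $y$. In particular, it gives no mass to proper subvarieties.

Let $h$ be continuous. By Lemma 3.3, $\varphi_*h$ is bounded and continuous on an open set that has full measure for $\mu_{\varphi,y}$ and for all the $\nu_{k,y}$. We may therefore pass to the limit in
$$\int\varphi_*h\,d\nu_{k,y}=d\int h\,d\nu_{k+1,y}.$$
This gives $\varphi^*\mu_{\varphi,y}=d\,\mu_{\varphi,y}$.

If $\nu$ is regular, Lemma 6.2 applied to $\nu$ and $\nu_{0,y}$ shows that $d^{-k}(\varphi^k)^*\nu-\nu_{k,y}$ tends to $0$. This proves the convergence, and uniqueness follows.

(2) Each $\nu_k$ is locally an algebraic family, by Lemma 5.3. It is continuous by Proposition 3.5. For a finite elementary function $h$ on $X^{\rm an}$, (6.2) shows that $y\mapsto\int h\,d\mu_{\varphi,y}$ is a uniform limit of continuous functions. We conclude by Lemma 2.3.

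(3) On the open set of points $y$ such that $\sigma$ is nonzero on $X_y$, the same argument applies to $h=\log\|\sigma\|$. If $\sigma$ vanishes on $X_y$, then $\sup_{X_z}\|\sigma\|\to0$ as $z\to y$, by compactness. The integral then tends to $-\infty$. ∎

Together with Section 2.1, this proves Theorem A. We now identify the measure in the known cases.

**Proposition 6.4.** *Let $y\in Y$.*

1. *If $\psi$ is a semipositive metric on an ample line bundle $L$ on $X_{\mathcal H(y)}$, then $\mathrm{MA}(\psi)/(L^n)$ is regular.*
2. *If $\mathcal H(y)=\mathbf C$ and $X_y$ is smooth, then $\mu_{\varphi,y}$ is the measure of* [Gue]*.*
3. *If $\varphi_y$ is a polarized endomorphism, then $\mu_{\varphi,y}$ is its canonical measure.*

*Proof.* (1) Choose $b$ such that $\mathcal O(b)\otimes L^{-1}$ is very ample, and let $\psi'$ be a Fubini–Study metric on this bundle. We have $\mathrm{MA}(\psi)\le\mathrm{MA}(\psi+\psi')$. By Lemma 4.1 and Theorem 5.2, the nonnegative function $\sup\log\|\sigma\|-\log\|\sigma\|$ has integral $O(m)$ against the larger measure.

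(2) By (1), the normalized Fubini–Study volume form is regular. Its normalized pull-backs converge to $\mu_{\varphi,y}$ by Theorem 6.3, and their limit is the measure of [Gue].

(3) Suppose that $\varphi^*L\simeq L^{\otimes c}$. We may take $L$ very ample, with a Mahler metric $\psi$. By Corollary 4.3,
$$d^{-k}(\varphi^k)^*\mathrm{MA}(\psi)=\mathrm{MA}\big(c^{-k}(\varphi^k)^*\psi\big).$$
The left side tends to $(L^n)\,\mu_{\varphi,y}$, by (1). The right side tends to $\mathrm{MA}(\psi_\varphi)$, by Lemma 4.1. ∎

The morphism $X\to\operatorname{Spec}R$ is smooth at the generic point of every fibre. Near such a point, choose a generator $\eta$ of $\Omega^n_{X/R}$, write $\varphi^*\eta=g\,\eta$, and set
$$\Lambda(y)=\int\log|g|\,d\mu_{\varphi,y}.$$
This is independent of $\eta$. Indeed, $\varphi^*\mu_{\varphi,y}=d\,\mu_{\varphi,y}$ implies that $\mu_{\varphi,y}$ is invariant, and logarithms of nonzero rational functions are integrable. For a smooth fibre over $(\mathbf C,|\cdot|_\infty)$, the number $\Lambda(y)$ is the sum of the Lyapunov exponents.

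**Corollary 6.5.** *The function $\Lambda\colon Y\to[-\infty,+\infty[$ is continuous. It is finite exactly at the points where $\varphi_y$ is separable.*

*Proof.* Locally on $Y$, the function $g$ is a quotient of two forms of the same degree, whose denominator is nonzero on every fibre. The numerator vanishes on $X_y$ exactly when $\varphi_y$ is inseparable. Apply Theorem 6.3. ∎

**Remark 6.6.** In [Poi], $\varphi$ is an analytic endomorphism of $\mathbf P^{1,\rm an}_Y$ with an isomorphism $\varphi^*\mathcal O(1)\simeq\mathcal O(d)$, where $d\geq 2$. The pull-backs of $T_0$ and $T_1$ restrict to forms of degree $d$ on every fibre. Their coefficients are Taylor coefficients along the zero section, so they are analytic functions on $Y$ by Cauchy's inequalities. Their resultant vanishes nowhere. The maps $\varphi_y$ thus come from a morphism from $Y$ to the $\mathbf Z$-scheme of rational functions of degree $d$. Since $\lambda_0=1<d$, Theorem A applies.

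**Remark 6.7.** Neither condition on the degrees can be omitted, even over $\mathbf C$.

The topological degree of $\varphi_a(z)=z^2+az^3$ drops at $a=0$. For small $a\neq0$, every point of the disc $\{|z|\le2\}$ has a preimage outside $\{|z|\le3\}$. Hence
$$\mu_{\varphi_a}(|z|>3)\ge\tfrac13\,\mu_{\varphi_a}(|z|\le2).$$
So $\mu_{\varphi_a}$ does not converge to $\mu_{\varphi_0}=\chi$.

The maps $\varphi_a(z,w)=(z^2,aw)$ of $\mathbf P^1\times\mathbf P^1$, for $a\in\mathbf C^*$, satisfy $\lambda_1=d=2$. The measures $2^{-k}(\varphi_a^k)^*(\chi\otimes\chi)$ converge to $\chi\otimes\delta_\infty$, $\chi\otimes\chi$ or $\chi\otimes\delta_0$, according as $|a|<1$, $|a|=1$ or $|a|>1$. The limit is thus discontinuous in $a$. Moreover, for $|a|\ne1$ there is no regular invariant measure, since $\log|w|\circ\varphi_a=\log|w|+\log|a|$.
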